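# Greybody factors at the edge of hyperbolicity in scalar-tensor gravity and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has shown that the axial greybody factors of scalarized black holes become suppressed and nonmonotonic as the coupling approaches the value at which hyperbolicity is lost. We determine this regime analytically, with backreaction included, for any Horndeski or beyond Horndeski theory in which the threshold is set by the axial coefficient $\mathcal F$ touching zero outside the horizon. At frequencies above the angular barrier, the greybody factors obey a Fermi-type law with an error $O(\Omega^{-2}\ln\Omega)$, uniformly in the multipole number and up to the threshold. At a generic threshold they tend to $1/2$ instead of $1$, and the absorption cross section tends to half its geometric value. We prove that the greybody curves of high multipoles are nonmonotonic, with oscillations that span the interval from $1/9$ to $1$. We also construct exact black holes that satisfy all our assumptions, including a family in which the $\ell=2$ curve is provably nonmonotonic.

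## I. Introduction

Black holes in Horndeski [1] and beyond Horndeski [2] theories can carry scalar hair, and the best studied examples arise from a coupling to the Gauss-Bonnet invariant [3,4]. These solutions form branches labelled by a coupling $\alpha$. The physical part of a branch often ends at a value $\alpha_c$ where the perturbation equations cease to be hyperbolic. For axial perturbations of scalarized black holes, Blázquez-Salcedo et al. [5] found numerically that this happens because one coefficient of the wave equation, called $\mathcal F$ below, dips through zero outside the horizon.

The greybody factor $\Gamma_\ell(\Omega)$ is the probability that a wave of frequency $\Omega$ and multipole number $\ell$ is absorbed. For a single smooth barrier, it passes from zero to one near the light-ring frequency. This transition is described by the WKB formula [6], by its reformulation in terms of quasinormal modes [7], and by recent refinements [8] (see [9] for a review).

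Antoniou, Pappas and Kanti [10] computed axial greybody factors with the backreaction of the scalar hair included. They treated $\ell=2$ numerically, for seven solutions in each of two scalar-Gauss-Bonnet theories. Near the largest allowed coupling, the potential acquires a deep well and several peaks, and the greybody curves become suppressed and nonmonotonic. The numerical approach has since been extended to black holes with primary hair and to their absorption cross sections [11]. To our knowledge, neither the behavior near $\alpha_c$ nor the limit at $\alpha_c$ has been derived.

In this work we derive both, without specifying the theory. With $\epsilon=\min\mathcal F$, and under the assumptions of Sec. II B, we show the following.

1. At high frequency, $\Gamma_\ell\simeq(1+e^{-\Omega/\Omega_s})^{-1}$ with an explicit scale $\Omega_s\propto1/\epsilon$. At the threshold, $\Gamma_\ell\to1/2$.
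2. For $1\ll\ell\lesssim1/\epsilon$, the greybody curve has a number of local maxima that grows at least like $\ln\ell$. For fixed $\ell$, the positivity of one local coefficient guarantees nonmonotonicity.
3. The absorption cross section follows an explicit crossover between one half of the geometric cross section and its full value.

Our tools are classical. Transmission through a parabolic barrier goes back to Kemble [12], and uniform reductions to the Weber equation to Olver [13] (see also [14]). Our error estimate is a version of the bounds of Visser and Boonserm [15], written in the hyperbolic geometry of transfer matrices [16]. The new step is to recognize that, for the metric amplitude $h_0$, the minimum of $\mathcal F$ is a regular parabolic barrier. At $\alpha_c$, waves of every high frequency sit at the top of this barrier.

The paper is organized as follows. Section II presents the framework, and Sec. III the comparison estimates. In Sec. IV we prove the results above, and in Sec. V we apply them to specific theories. We conclude in Sec. VI.

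## II. Theoretical Framework

### A. The theory

We consider the beyond Horndeski action with coupling functions $G_2,\dots,G_5,F_4,F_5$ and $X=-\partial_\mu\phi\,\partial^\mu\phi/2$, in the conventions of [10]. The background is

$$ds^2=-A\,dt^2+\frac{dr^2}{B}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad\phi=\phi(r).\tag{1}$$

Let $\lambda=(\ell-1)(\ell+2)$ with $\ell\ge2$. In the Regge-Wheeler gauge, the quadratic Lagrangian of the axial amplitudes is [17,18]

$$\mathcal L\propto\sqrt{\frac BA}\left[\mathcal H\Big(\dot h_1-h_0'+\frac{2h_0}r\Big)^2+\frac\lambda{r^2}\Big(\frac{\mathcal F}{B}h_0^2-A\,\mathcal G\,h_1^2\Big)\right].\tag{2}$$

The functions $\mathcal F,\mathcal G,\mathcal H$ depend on the background. Their positivity is the condition for the absence of ghost and gradient instabilities in this sector.

Define

$$y=r^2\sqrt{B/A}\;\mathcal H\,(\dot h_1-h_0'+2h_0/r),\qquad w=-\lambda h_0/r^2 .$$

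Varying $h_0$ gives the first equation below. Varying $h_1$ gives $h_1=-\dot y/(\lambda\sqrt{AB}\,\mathcal G)$, and inserting this in the definition of $y$ gives the second. For time dependence $e^{-i\Omega t}$,

$$y'=a\,w,\qquad w'=-c\,K\,y,\tag{3}$$

$$a=\frac{r^2\mathcal F}{\sqrt{AB}},\qquad c=\frac1{r^2\sqrt{AB}\,\mathcal G},\qquad K=\Omega^2-\lambda U,\qquad U=\frac{A\,\mathcal G}{r^2\mathcal H}.\tag{4}$$

Set $g=ac$, $Z=\sqrt{a/c}=r^2\sqrt{\mathcal{FG}}$ and $dr_*=\sqrt g\,dr$. Then $\Psi=y/\sqrt Z$ obeys the usual master equation

$$\frac{d^2\Psi}{dr_*^2}+(\Omega^2-V)\Psi=0,\qquad V=\lambda U+Z^{1/2}\frac{d^2Z^{-1/2}}{dr_*^2}.\tag{5}$$

The greybody factor is $\Gamma_\ell=1-|R_\ell|^2$, where

$$\Psi\propto e^{-i\Omega r_*}\quad(r_*\to-\infty),\qquad\Psi\sim e^{-i\Omega r_*}+R_\ell\,e^{i\Omega r_*}\quad(r_*\to+\infty).\tag{6}$$

The potential $V$ is singular where $\mathcal F=0$, but the system (3) and the amplitudes $h_0,h_1$ are regular there. Equations (3) and (6) therefore define $\Gamma_\ell$ at the threshold as well.

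### B. The spacetime background

We measure lengths in units of the horizon radius. We consider a family of backgrounds with $\alpha$ in a compact interval whose upper end is $\alpha_c$, and make three assumptions.

**(A1)** The functions $A/(1-1/r)$, $B/(1-1/r)$, $\mathcal F$, $\mathcal G$, $\mathcal H$ are smooth in $1/r\in[0,1]$ and are normalized to one at infinity. They and their derivatives are continuous in $\alpha$. All of them except $\mathcal F$ are strictly positive.

**(A2)** For $\alpha<\alpha_c$, $\mathcal F>0$. At $\alpha_c$, $\mathcal F$ vanishes at exactly one radius $r_0>1$, and $\mathcal F''(r_0)>0$.

**(A3)** These functions extend holomorphically to a fixed complex neighborhood of $(1,\infty)$, where they remain continuous in $\alpha$.

Near $\alpha_c$, we write $\epsilon$ for the minimum of $\mathcal F$ and $r_0$ for its position. The impact parameter is $b=\sqrt\lambda/\Omega$, and its critical value is $b_c=(\max U)^{-1/2}$. Theorems 2 and 3 also require a single light ring for axial waves:

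**(A4)** At $\alpha_c$, $U$ has exactly one critical point $r_p\in(1,\infty)$, and $U''(r_p)<0$.

By (A1), this property then holds for all nearby $\alpha$. Below, $C$ denotes positive constants that are independent of $\Omega$, $\ell$ and $\alpha$ in the stated ranges.

## III. Comparison Analysis

### A. Greybody factors as hyperbolic distances

For any solution of (3), the flux $\mathrm{Im}(\bar yw)$ is constant, and $m=w/y$ satisfies $m'+am^2+cK=0$. For positive flux, $m$ lies in the upper half-plane, whose hyperbolic distance $d$ is given by

$$\sinh^2\frac{d(m_1,m_2)}2=\frac{|m_1-m_2|^2}{4\,\mathrm{Im}\,m_1\,\mathrm{Im}\,m_2}.$$

Real linear maps of $(y,w)$ with positive determinant act on $m$ as isometries. Radial evolution is such a map.

Let $m_\pm$ belong to the solutions with $\Psi\sim e^{i\Omega r_*}$ as $r_*\to\pm\infty$. The complex conjugate of (6) gives $y_-\propto y_++\bar R_\ell\,\bar y_+$, so that $\sinh^2[d(m_-,m_+)/2]=|R_\ell|^2/(1-|R_\ell|^2)$. Hence, at any radius,

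$$\Gamma_\ell=\operatorname{sech}^2\frac{d(m_-,m_+)}2.\tag{7}$$

An error in $d$ produces at most the same error in $\Gamma_\ell$.

Now let $n(r)$ be any $C^1$ curve in the upper half-plane, and let $m$ be an exact solution. Then

$$\Big|\,d(m,n)\big|_{r_2}-d(m,n)\big|_{r_1}\Big|\le\int_{r_1}^{r_2}\frac{|n'+an^2+cK|}{\mathrm{Im}\,n}\,dr.\tag{8}$$

To prove this, transport each point $n(r)$ back to $r_1$ with the exact evolution. The transported curve has hyperbolic speed equal to the integrand, and the triangle inequality gives (8). The same proof applies to any real Schrödinger equation.

Applying (8) to Eq. (5) with $n=i\Omega$ shows that, near either end, the logarithmic derivative of the corresponding solution lies within a distance $\Omega^{-1}\int|V|\,dr_*$ of $i\Omega$. These tail integrals are small uniformly in $\alpha$, and (3) is regular on the remaining compact interval. Thus $\Gamma_\ell(\Omega)$ at $\alpha_c$ is the limit of its values for $\alpha<\alpha_c$.

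### B. The Weber equation

We use the following classical facts about $W_{\tau\tau}+(\tau^2+\mu)W=0$ [12]. There is a solution

$$W_+\sim\tau^{-1/2}\exp\big[i(\tau^2+\mu\ln\tau)/2\big],\qquad\tau\to+\infty .$$

This expansion may be differentiated, and its relative error is $O(\tau^{-2})$ locally uniformly in $\mu$. The solution $W_-(\tau)=\overline{W_+(-\tau)}$ satisfies

$$W_-\propto W_++R_W\overline{W_+},\qquad1-|R_W|^2=T(\mu)\equiv\frac1{1+e^{-\pi\mu}},\tag{9}$$

with $R_W$ smooth in $\mu$. We write $P_\pm=\partial_\tau W_\pm/W_\pm$, so that $P_-(\tau)=-\overline{P_+(-\tau)}$.

We also need bounds that are uniform for large $\mu$:

$$\mathrm{Im}\,P_+\ge\frac{1+|\tau|}C,\qquad|\partial_\tau P_+|\le C\qquad(\mu\ge-1,\ \tau\ge-1).\tag{10}$$

Suppose first that $\mu\ge1$ or $\tau\ge2$. Put $k=\sqrt{\tau^2+\mu}$ and $n=ik-k_\tau/2k$. Then

$$n_\tau+n^2+k^2=\frac{3\tau^2-2\mu}{4k^4}=O(k^{-2}).$$

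By (8), $d(P_+,n)\le C\int_\tau^\infty k^{-3}d\tau\le Ck^{-2}$. It follows that $\mathrm{Im}\,P_+\ge k/C$ and $P_+=ik+O(1/k)$, so $\partial_\tau P_+=-(P_+^2+k^2)$ is bounded. The remaining values of $(\tau,\mu)$ lie in a compact set, where (10) follows from continuity.

### C. Reduction to normal form

Let $f_*$ be real analytic with a double zero at $\bar r$, and let $f_*''(\bar r)>0$. We claim that every real analytic $f$ close to $f_*$ on a small complex disc about $\bar r$ can be written as

$$f=(\zeta^2+E)\,\zeta'^2 .\tag{11}$$

Here $E$ is a real constant, $\zeta$ is real analytic with $\zeta'>0$, and $(\zeta,E)$ is locally unique and depends analytically on $f$.

For $f_*$, take $E=0$ and $\zeta_*^2=2\int_{\bar r}^r\sqrt{f_*}\,dr$, with the analytic branch of the root. Choose the disc so that $\zeta_*$ is univalent on a neighborhood of its closure. Consider the right side of (11) as a map of $(\zeta,E)$, where $\zeta$ and $\zeta'$ are bounded holomorphic functions that are real on the real axis. Its derivative at $(\zeta_*,0)$ is

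$$(\eta,E_1)\mapsto2\zeta_*\zeta_*'(\zeta_*\eta)'+E_1\zeta_*'^2 .$$

A bounded holomorphic function $f_1$ has the unique preimage

$$E_1=\frac{f_1(\bar r)}{\zeta_*'(\bar r)^2},\qquad\eta=\frac1{\zeta_*}\int_{\bar r}^r\frac{f_1-E_1\zeta_*'^2}{2\zeta_*\zeta_*'}\,dr .$$

By the maximum principle, division by $\zeta_*$ is a bounded operation on functions vanishing at $\bar r$, so $\eta$ and $\eta'$ are bounded. The inverse function theorem in Banach spaces proves the claim.

At the point $\zeta=0$ we have $f=E\zeta'^2$, $f'=O(E)$ and $f''=2\zeta'^4+O(E)$. Therefore, with $f$ and $f''$ evaluated at the local minimum of $f$,

$$E=f\sqrt{2/f''}\;[1+O(E)].\tag{12}$$

We apply this to the system (3). Both $y$ and $w$ satisfy an equation of the form

$$(pu')'+\Omega^2pf\,u=0,\qquad f=g\,(1-b^2U).\tag{13}$$

For $u=y$ we have $p=1/a$, which is regular where $\mathcal F>0$. For $u=w$ we have $p=1/[c(1-b^2U)]$, which is regular where $K>0$, even if $\mathcal F$ vanishes.

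Continue $\zeta$ along the real axis by solving (11) for as long as $f$ remains positive. With $\rho=(p\zeta')^{1/2}$, the function $W=\rho u$ satisfies

$$W_{\zeta\zeta}+\big[\Omega^2(\zeta^2+E)+q(\zeta)\big]W=0,\qquad q=-\rho_{\zeta\zeta}/\rho.\tag{14}$$

Explicitly, $\rho^4=[Z^2/(1-b^2U)]^{\mp1}/(\zeta^2+E)$, with the upper sign for $y$ and the lower sign for $w$.

If the continuation reaches infinity, then $r\sim\zeta^2/2$ there. If it reaches the horizon, then $\zeta\to-\infty$ and $r-1\le Ce^{-\zeta^2/C}$. In both cases (A1) gives $\partial_\zeta^{\,j}\ln\rho=O(|\zeta|^{-j})$ for $j\ge1$. Hence

$$|\partial_\zeta^{\,j}q|\le C(1+|\zeta|)^{-2-j},\qquad j=0,1,2.\tag{15}$$

Finally, put $\tau=\sqrt\Omega\,\zeta$ and $m_0=i\sqrt K/Z$. Wherever $f>0$, the isometry relating the two Riccati variables is

$$\frac{W_\tau}W=i\sqrt{\tau^2+\Omega E}\,\Big(\frac m{m_0}\Big)^{\pm1}+\frac{\rho_\zeta}{\sqrt\Omega\,\rho},\tag{16}$$

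with the same sign convention. Since $m_\pm/m_0\to1$ at the respective ends, the boundary conditions become $W_\tau/W=i|\tau|\,[1+o(1)]$.

## IV. Analysis near the Threshold

### A. Greybody factors

Define the saturation frequency

$$\Omega_s=\frac1{\pi\epsilon}\sqrt{\frac{AB\,\mathcal G\,\mathcal F''}2}\;\Bigg|_{r_0},\tag{17}$$

with $1/\Omega_s=0$ at $\alpha_c$. Let $E$ and $q$ come from the normal form of the $w$ equation at $r_0$. They depend only on $\alpha$ and $b$.

**Theorem 1.** *Assume (A1)–(A3) and fix $b_1<b_c(\alpha_c)$. For all $\alpha\le\alpha_c$ close enough to $\alpha_c$, all large $\Omega$, and all $\ell\ge2$ with $b\le b_1$,*

$$\left|\,\Gamma_\ell(\Omega)-T\Big(\Omega E+\frac{q(0)}\Omega\Big)\right|\le C\,\frac{\ln\Omega}{\Omega^2},\tag{18}$$

$$\pi E=\frac{\sqrt{1-b^2U(r_0)}}{\Omega_s}\,[1+O(\epsilon)].\tag{19}$$

*Proof.* In this range $1-b^2U$ is bounded below by a positive constant. At $\alpha_c$, the only zero of $f$ is the double zero at $r_0$. Thus (14) holds on the whole $\zeta$ axis. The constants in (15) are uniform by compactness of $[0,b_1]$, and (19) follows from (12).

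Put $\mu=\Omega E+q(0)/\Omega$, which exceeds $-1$ for large $\Omega$. Equation (14) becomes

$$W_{\tau\tau}+(\tau^2+\mu+2\tau x)W=0,\qquad x(\tau)=\Omega^{-3/2}\,\frac{q(\zeta)-q(0)}{2\zeta}.$$

By (15), $|x|\le C\Omega^{-3/2}(1+|\zeta|)^{-1}$ and $|x_\tau|\le C\Omega^{-2}(1+|\zeta|)^{-2}$.

On the half-lines $\pm\tau\ge0$ we use the trial curves $n_\pm(\tau)=P_\pm(\tau+x(\tau))$. They have the same behavior as the exact solutions when $\tau\to\pm\infty$. The Riccati equation for $P_\pm$ gives

$$\partial_\tau n_\pm+n_\pm^2+\tau^2+\mu+2\tau x=x_\tau\,(\partial_\tau P_\pm)(\tau+x)-x^2 .$$

By (8) and (10), the distance at $\tau=0$ between each exact solution and its trial curve is at most

$$\frac C{\Omega^2}\int_0^\infty\frac{d\tau}{(1+\tau)(1+\tau/\sqrt\Omega)^2}\le C\,\frac{\ln\Omega}{\Omega^2}.$$

The points $n_\pm(0)$ are the values of the two exact Weber solutions at the same argument $x(0)$. By (9), their distance corresponds to the transmission probability $T(\mu)$. Equation (7) now gives (18). ∎

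We next compute $q_c$, the value of $q(0)$ at $\alpha=\alpha_c$ and $b=0$. Let $s=\int_{r_0}^rc\,dr$, and take the analytic branch of $Z$ that changes sign at $r_0$, namely $Z=z_1s+z_2s^2+z_3s^3+\dots$ with $z_1>0$. Then $\zeta\,d\zeta=Z\,ds$ and $\rho^2=\zeta_s$, so

$$\zeta=\sqrt{z_1}\,s\Big[1+\frac{z_2}{3z_1}s+\Big(\frac{z_3}{4z_1}-\frac{z_2^2}{18z_1^2}\Big)s^2+\dots\Big],\qquad q=\frac{3\zeta_{ss}^2-2\zeta_s\zeta_{sss}}{4\zeta_s^4}.$$

This gives

$$q_c=\frac{2z_2^2-3z_1z_3}{4z_1^3}=-\frac{\partial_s^2\ln Z_s}{8Z_s}\bigg|_{r_0}.\tag{20}$$

As a check, the equation $w_{ss}+\Omega^2Z^2w=0$ with $Z^2=\epsilon+(1-\epsilon)\tanh^2s$ is the Pöschl-Teller problem. Its exact transmission probability corresponds to $\mu=2\Omega-2\sqrt{(1-\epsilon)\Omega^2-1/4}$, up to exponentially small terms. For small $\epsilon$ this is $\mu\simeq\epsilon\Omega+1/(4\Omega)$, as (12) and (20) predict.

For fixed $\ell$ we have $b^2=O(\Omega^{-2})$. Since $\mu\,T'(\mu)$ is bounded, Theorem 1 yields

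$$\Gamma_\ell(\Omega)=\frac1{1+e^{-\Omega/\Omega_s}}+O\Big(\epsilon+\frac1\Omega\Big),\tag{21}$$

and, at the threshold,

$$\Gamma_\ell(\Omega)=\frac12+\frac{\pi q_c}{4\Omega}+O\Big(\frac{\ln\Omega}{\Omega^2}\Big).\tag{22}$$

A nearly critical black hole therefore has a plateau at $\Gamma_\ell\simeq1/2$ for $1\ll\Omega\ll\Omega_s$, and absorbs fully only when $\Omega\gg\Omega_s$. The limits $\Omega\to\infty$ and $\alpha\to\alpha_c$ do not commute.

The normal form also determines the shape of the potential. Take its $b=0$ version and put $\zeta=\sqrt E\,v$. For bounded $v$ and $\epsilon\to0$, we have $dr_*=E\sqrt{1+v^2}\,dv$ and $Z\propto\sqrt{1+v^2}\,[1+O(\sqrt E)]$. At fixed $\ell$, Eq. (5) gives

$$V=\frac1{E^2}\left[\frac{5v^2-2}{4(1+v^2)^3}+o(1)\right].\tag{23}$$

This is a well between two peaks, all growing like $\epsilon^{-2}$. It agrees qualitatively with the structure reported in [10].

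### B. Nonmonotonic greybody curves

Fix any $\ell\ge2$ and suppose that $q_c>0$. Put $\Omega=v\sqrt{\pi q_c\Omega_s}$, with $v$ in a compact subset of $(0,\infty)$. As $\alpha\to\alpha_c$, the error in (18) is $o(\Omega_s^{-1/2})$, and so

$$\Gamma_\ell=\frac12+\frac14\sqrt{\frac{\pi q_c}{\Omega_s}}\,\Big[v+\frac1v+o(1)\Big].\tag{24}$$

Thus, if $q_c>0$, the greybody curve of every sufficiently near-critical black hole has a local minimum at $\Omega\simeq\sqrt{\pi q_c\Omega_s}$.

For large $\ell$ no sign condition is needed. Define the light-ring frequency and the Lyapunov exponent by

$$\Omega_\ell=\sqrt\lambda/b_c,\qquad\Lambda=\sqrt{-U''/(2gU)}\,\big|_{r_p}.$$

**Theorem 2.** *Assume (A1)–(A4) with $r_p\ne r_0$, and fix $D>0$. As $\ell\to\infty$, uniformly for $\ell\epsilon\le D$ and $|\Omega-\Omega_\ell|\le D$,*

$$\Gamma_\ell=\frac{T_0T_p}{\big|1+\sqrt{(1-T_0)(1-T_p)}\;e^{i\Phi}\big|^2}+O\Big(\frac{\ln\ell}\ell\Big),\tag{25}$$

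*where*

$$T_0=T\Big(\frac{\Omega\sqrt{1-b_c^2U(r_0)}}{\pi\Omega_s}\Big),\qquad T_p=T\Big(\frac{2(\Omega-\Omega_\ell)}\Lambda\Big).$$

*The phase $\Phi$ is real and continuous in $\Omega$, and*

$$\Phi(\Omega)-\Phi(\Omega_\ell)=\frac{\Omega-\Omega_\ell}\Lambda\,\ln\ell+O(1).\tag{26}$$

*Proof.* In this limit $\alpha\to\alpha_c$ and $b=b_c+O(1/\ell)$. The limiting function $f$ has double zeros at $r_0$ and $r_p$, and is positive elsewhere. Split the exterior at a fixed radius $r_1$ between them. We use the $w$ equation on the side containing $r_0$ and the $y$ equation on the side containing $r_p$. Section III C gives normal forms $(\zeta_i,E_i)$ for $i=0,p$.

By (12), the parameters $\mu_i=\Omega E_i$ are bounded, and they equal the arguments of $T$ in the statement up to $O(1/\ell)$. For $i=p$ this follows from

$$\min f=g(r_p)\,(1-\Omega_\ell^2/\Omega^2)+O(\ell^{-2}),\qquad f''/2=g(r_p)^2\Lambda^2+O(1/\ell).$$

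For bounded $\mu$, Eq. (9) implies $\mathrm{Im}\,P_\pm=|W_\pm|^{-2}\ge(1+|\tau|)/C$ on the whole axis. We take $P_-$ as the trial curve on the horizon side and $P_+$ on the outer side. The numerator in (8) is then $|q|/\Omega$, so by (15) the errors accumulated up to $r_1$ are $O(\ell^{-1}\ln\ell)$.

At $r_1$ we pass to the disc coordinate $z=(m-m_0)/(m+m_0)$. Put $\tau_i=\sqrt\Omega\,|\zeta_i(r_1)|$, which is of order $\sqrt\ell$. By (16),

$$\frac{W_\tau/W-i\tau_i}{W_\tau/W+i\tau_i}=\pm z+O(1/\ell),$$

with opposite signs on the two sides. By (9), the left side evaluated for $P_-(\tau_i)$ is

$$-\sqrt{1-T(\mu_i)}\;e^{-i\Phi_i}+O(1/\ell),\qquad\Phi_i=\tau_i^2+\mu_i\ln\tau_i-\arg R_W(\mu_i).$$

For $P_+(-\tau_i)$ it is the complex conjugate of this expression. In the disc, Eq. (7) reads

$$\Gamma_\ell=\frac{(1-|z_-|^2)(1-|z_+|^2)}{|1-\bar z_-z_+|^2},$$

which gives (25) with $\Phi=\Phi_0+\Phi_p$.

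Across the frequency window, $b^2$ varies by $O(1/\ell)$. Since $\zeta_i(r_1)$ is Lipschitz in $b^2$, each $\tau_i^2$ varies by $O(1)$. The parameter $\mu_0$ varies by $O(1/\ell)$, and $\ln\tau_i=\frac12\ln\ell+O(1)$. The only unbounded variation of $\Phi$ thus comes from $\frac12\mu_p\ln\ell$, which proves (26). ∎

In (25), $T_0$ and $T_p$ stay away from $0$ and $1$. The curve therefore has at least $D\ln\ell/(\pi\Lambda)-O(1)$ local maxima in the window. If also $\ell\epsilon\to0$ and $|\Omega-\Omega_\ell|\le(\ln\ell)^{-1/2}$, then $T_0,T_p\to1/2$ and

$$\Gamma_\ell=\frac1{5+4\cos\Phi}+o(1).\tag{27}$$

The phase makes an unbounded number of turns even in this narrower window. The greybody factor thus oscillates between $1/9$ and $1$, at frequencies where the single-barrier eikonal formula $\Gamma_\ell=T_p$ [6,7] gives $1/2$.

### C. Absorption cross sections

Following [10,11], the axial absorption cross section is

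$$\sigma_{\rm abs}=\frac\pi{\Omega^2}\sum_{\ell\ge2}(2\ell+1)\Gamma_\ell .$$

Its geometric value is $\sigma_{\rm geo}=\pi b_c^2$.

**Theorem 3.** *Assume (A1)–(A4). As $\Omega\to\infty$ and $\alpha\to\alpha_c$, at any relative rate,*

$$\sigma_{\rm abs}=\int_0^{b_c}\frac{2\pi b\,db}{1+\exp\big[-(\Omega/\Omega_s)\sqrt{1-b^2U(r_0)}\,\big]}+o(1).\tag{28}$$

*In particular, $\sigma_{\rm abs}\to\sigma_{\rm geo}/2$ at $\alpha=\alpha_c$.*

*Proof.* Fix a small $\delta>0$. By Theorem 1, the terms with $b\le(1-\delta)b_c$ form a Riemann sum for (28), up to $o(1)$. The Fermi factor is bounded and monotonic in $b$, so this sum converges uniformly in $\Omega/\Omega_s$. The terms with $|b/b_c-1|<\delta$ contribute $O(\delta)+o(1)$, because $\Gamma_\ell\le1$. It remains to show that, for some $\kappa(\delta)>0$,

$$\Gamma_\ell\le\lambda^Ce^{-\kappa\sqrt\lambda}\qquad\text{for }b\ge(1+\delta)b_c,\quad\Omega\ge1.\tag{29}$$

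These terms then have a vanishing sum, and we may let $\delta\to0$.

By (A4), $K$ is negative on a single interval $(r_a,r_b)$ and is monotonic on each side of it. Put $r_-=1+1/(L\lambda)$ and $r_+=L\lambda$, with $L$ a large constant. Outside $[r_-,r_+]$ we have $K\ge\Omega^2/2$ and $\int|V|\,dr_*\le C$. By (8), $m_\pm(r_\pm)$ lies within a bounded distance of $i\Omega/Z$.

On $[r_-,r_a]$ and $[r_b,r_+]$ we use the trial curve $n=i\chi$, where

$$\chi=\frac{\sqrt{K+\eta}}{r^2\sqrt{\mathcal G(\mathcal F+\eta)}},\qquad\eta=\lambda^{-3}.$$

At $r_\pm$, this curve is also within a bounded distance of $i\Omega/Z$. The integrand of (8) is at most

$$|(\ln\chi)'|+\frac{\eta\,|K-\mathcal F|}{\sqrt{AB\,\mathcal G\,(K+\eta)(\mathcal F+\eta)}}\le|(\ln\chi)'|+\frac{\sqrt\eta\,(\sqrt K+\sqrt{\mathcal F})}{\sqrt{AB\,\mathcal G}}.$$

The first term integrates to $O(\ln\lambda)$, because $K$ is monotonic on each interval, while $\mathcal F$ has one minimum near $r_0$ and is bounded below elsewhere. The second term integrates to $O(1)$, because $K\le C\lambda$ and $\int_{r_-}^{r_+}dr/\sqrt{AB}\le C\lambda$. Hence $m_-(r_a)$ and $m_+(r_b)$ lie within a distance $C\ln\lambda$ of the imaginary axis.

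The signed distance from that axis is $\Delta=\operatorname{arsinh}[\mathrm{Re}(\bar yw)/\mathrm{Im}(\bar yw)]$. On $(r_a,r_b)$, Eq. (3) gives

$$\Delta'=\frac{a|w|^2+c|K||y|^2}{|y|\,|w|}\ge2\sqrt{g|K|}.$$

Comparing $m_-$ and $m_+$ at $r_b$, we obtain

$$d(m_-,m_+)\ge2\int_{r_a}^{r_b}\sqrt{g|K|}\,dr-C\ln\lambda .$$

On a fixed neighborhood of $r_p$, depending on $\delta$, $|K|$ is at least a positive multiple of $\lambda$. The integral is therefore at least a positive multiple of $\sqrt\lambda$. Since $\Gamma_\ell\le4e^{-d}$, Eq. (29) follows. ∎

### D. Degenerate thresholds

The suppression at $\alpha_c$ does not depend on the condition $\mathcal F''(r_0)>0$. By analyticity, the zero of $\mathcal F\ge0$ has some finite even order $2j$. For fixed $\ell$ we have

$$\lim_{\Omega\to\infty}\Gamma_\ell(\Omega)=\sin^2\frac\pi{2j+2}\le\frac12.\tag{30}$$

The case $j=1$ is (22). For $j\ge2$, define $\zeta$ by $f=\zeta^{2j}\zeta'^2$ with $\zeta(r_0)=0$, and put $\tau=\Omega^{1/(j+1)}\zeta$. As in (14),

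$$W_{\tau\tau}+\big(\tau^{2j}+\Omega^{-2/(j+1)}q\big)W=0,$$

with $q$ bounded. The comparison solution is the Hankel function $W_+=\sqrt\tau\,H^{(1)}_\nu\big(\tau^{j+1}/(j+1)\big)$, where $\nu=1/(2j+2)$. It has $\mathrm{Im}\,P_+\ge(1+\tau)^j/C$ for $\tau\ge0$, so the error in (8) is $O(\Omega^{-2/(j+1)})$.

From $H^{(1)}_\nu\propto J_{-\nu}-e^{-i\pi\nu}J_\nu$ we find $P_\pm(0)\propto\mp\cos\pi\nu+i\sin\pi\nu$, with a common positive factor. Thus $\sinh^2(d/2)\to\cot^2\pi\nu$, which is (30).

## V. Specific Theories

### A. Scalar-Gauss-Bonnet theories

Consider the Lagrangian $R/2+\xi(\phi)R^2_{\rm GB}+\gamma\,G^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$, together with arbitrary $G_2$ and $G_3$ terms. Up to normalization, this class contains both backreacting models of [10]. With primes denoting radial derivatives, the axial coefficients are [17]

$$\begin{aligned}\mathcal F&=1-4B'\xi'-8B\xi''-\gamma B\phi'^2,\\ \mathcal G&=1-4BA'\xi'/A+\gamma B\phi'^2,\\ \mathcal H&=1-8B\xi'/r+\gamma B\phi'^2.\end{aligned}\tag{31}$$

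In [10], the maximal coupling is fixed by requiring that $g=\mathcal F/(AB\,\mathcal G)$ does not vanish. For a scalar field that is regular at the horizon, (31) gives $\mathcal F=\mathcal G$ there, while $\mathcal F\to1$ at infinity. As long as $\mathcal G$ stays positive, the first zero of $\mathcal F$ must therefore be an interior minimum. This is the mechanism assumed in (A2) and observed in [5].

These backgrounds are known only numerically. We have not verified (A1)–(A4) or evaluated $q_c$ for them. Doing so requires only the background solution.

### B. Exact solutions beyond Horndeski theory

We now give a family for which every assumption can be checked, using the method of [19,20]. Take $G_3=G_5=F_5=0$, and fix $F_4(X)$ by

$$G_4-2XG_{4X}-4X^2F_4=1.$$

For a static scalar, the field equations (Eqs. (A9)–(A11) of [20]) reduce to

$$A=B,\qquad r^2G_{2X}+2G_{4X}=0,\qquad(rA)'=G_4+\tfrac12r^2G_2 .$$

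Equations (3.7)–(3.9) of [18] give $\mathcal F=G_4$ and $\mathcal G=\mathcal H=1$, after a common factor of two is removed.

Let $N$ be a positive even integer and let $0<\alpha\le1$. With $X$ taken dimensionless and $Y=(-X)^{N/2}$, choose

$$G_4=1+\alpha(Y^2-2Y),\qquad G_2=-\frac{2N\alpha X}{r_0^2}\Big(\frac{2Y}{N+2}-\frac{Y^2}{N+1}\Big).\tag{32}$$

Then $G_{4X}=N\alpha(Y^2-Y)/X$ and $G_{2X}=2N\alpha(Y^2-Y)/r_0^2$. The field equations are solved by $X=-r_0^2/r^2$, so that $Y=(r_0/r)^N$, and by

$$A=1-\frac{2M}r+\frac{4\alpha Y}{(N+2)(N-1)}-\frac{\alpha Y^2}{(N+1)(2N-1)}.\tag{33}$$

The function $rA$ runs from $-\infty$ to $+\infty$, and $(rA)'\ge1-4\alpha(N+1)/(N+2)^2>0$. There is therefore exactly one horizon, and it is nonextremal. Choose $M$ so that $A_0\equiv A(r_0)|_{\alpha=1}>0$, which places $r_0$ outside the horizon. Since

$$\mathcal F=1-\alpha+\alpha(1-Y)^2,$$

assumptions (A1)–(A3) hold near $\alpha_c=1$, with $\epsilon=1-\alpha$.

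Direct differentiation gives $(r^4U')'=-2\mathcal F$, so $U$ has a single critical point. At $\alpha_c$ we have $(rA)'|_{r_0}=S_N\equiv N^2/[(N+1)(N+2)]$, and $r_p=r_0$ only if $3A_0=S_N$. For all other values of $A_0$, assumption (A4) holds and Theorems 1–3 apply.

To evaluate (20), we use $Z=r^2(1-Y)$ and $\partial_s=r^2A\,\partial_r$, which give

$$q_c=-\frac{(r^2A)''+(r^2A\,Z''/Z')'}{8Z'}\bigg|_{r_0}.$$

At $r_0$ and $\alpha=1$, the required values are

$$Z'=Nr_0,\qquad\frac{Z''}{Z'}=\frac{3-N}{r_0},\qquad\Big(\frac{Z''}{Z'}\Big)'=\frac{3N-7}{r_0^2},$$

together with $(r^2A)'=r_0(A_0+S_N)$ and $(r^2A)''=4S_N$. Equations (17) and (20) become

$$\Omega_s=\frac{N\sqrt\alpha\,A(r_0)}{\pi r_0(1-\alpha)},\qquad q_c=\frac{(N-7)S_N-2(N-2)A_0}{8Nr_0}.\tag{34}$$

For $N=8$ and $0<A_0<8/135$ we have $q_c>0$. By (24), the greybody curve of any fixed multipole, including $\ell=2$, is then nonmonotonic for all $\alpha$ close enough to $1$.

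These solutions have $X\ne0$ at the horizon, and such backgrounds generically fail the stability conditions once the polar sector is included [18]. We present them as exact realizations of the axial results, and make no claim about their astrophysical viability.

## VI. Conclusions

We have studied the axial greybody factors of hairy black holes as the coefficient $\mathcal F$ approaches an interior zero. In this limit the effective potential diverges, but the scattering problem remains regular. At high frequency, the sphere $r=r_0$ transmits exactly half of the incident flux, whatever the coupling functions of the theory. A degenerate zero transmits less.

This gives an analytic mechanism for the features found numerically in [10], and extends them to other theories and multipoles. Equation (21) describes the suppression and the late saturation, and Eq. (23) the well and peaks of the potential. Equations (24) and (25) give two sources of nonmonotonicity. We also obtained the plateau at $1/2$, the oscillations between $1/9$ and $1$, and the halving of the absorption cross section, which to our knowledge have not been reported before.

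Our results are asymptotic in $\Omega$ or $\ell$, and treat the linearized field equations as exact. They hold unconditionally for the solutions (33) in the stated parameter ranges, and apply to the scalar-Gauss-Bonnet branches provided those backgrounds satisfy the stated assumptions. The polar sector, and the quasinormal modes of the cavity between $r_0$ and the light ring, remain to be studied.
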